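\documentclass[letterpaper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[letterpaper,margin=1.25in]{geometry}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}
\newcommand{\one}{\mathbf 1}
\newcommand{\E}{\mathbb E}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\SREV}{\mathrm{SREV}}
\newcommand{\TOP}{\mathrm{TOP}}

\title{A Short Proof of the One-Buyer Reduction\\ for Separate Selling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of \citet{Mikami2026} on
auctions with two or more additive buyers and independent, finitely supported
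values. Under a mild support assumption, the theorem says that separate selling
is optimal, under either dominant-strategy or Bayesian incentives, exactly when
pricing every item at its highest value is optimal against one buyer. Our proof
rests on a \emph{linked auction}, in which the winner of one item is sometimes
moved to the front of the tie-breaking order for another. A linked auction is
truthful and earns the same revenue as separate selling. If some item is ever
sold below its highest value, linking also leaves slack in one buyer's
incentive constraints, and the seller can profit from it without changing the
outcome of any other buyer.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A seller has several items to offer to several buyers with additive
preferences. The buyers' values are private and independent, and all values
for a given item come from the same finitely supported distribution. The
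obvious course is \emph{separate selling}: hold the optimal auction of
\citet{Myerson1981} for each item.

When is this the best the seller can do?

\citet{Mikami2026} reduces the question to one about a single buyer. Assume
that two or more items can take a value strictly between zero and their highest
value. Then, with at least two buyers, separate selling is optimal exactly when
\emph{top selling}, which prices every item at its highest value, is optimal
against one buyer. The answer is the same under dominant-strategy incentive
compatibility (DSIC) and Bayesian incentive compatibility (BIC).

Nearly all of the difficulty lies in one step. If a Myerson auction ever sells
an item below its highest value, one must find a DSIC mechanism that beats
separate selling. Mikami does so by adding signed perturbations to the
allocations and utilities of two buyers. This requires a classification of the
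binding incentive constraints around an ironing block. It then requires, in
each of two cases, a verification of feasibility, incentives, participation and
nonnegative payments, and a calculation showing that the unwanted revenue terms
cancel.

We replace these computations with an auction. Myerson's revenue does not
depend on the order in which ties are broken, so the seller may give that order
away as a prize. With a small probability, she lets the winner of item $k$ win
all ties for item $j$. Every item is still sold by a Myerson auction, so
feasibility, participation and revenue need no calculation. Truthfulness takes
one comparison: the prize is never negative, and it is too small to justify
overpaying for $k$.

Why does this help the seller? Suppose that $j$ is sometimes sold below its
highest value, and consider the last buyer in the order when all her rivals
have the second-highest value for every item. She faces top prices, and she can
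earn a rent on $j$ only by winning $k$. If she has the highest value for both
items, she therefore strictly prefers not to understate her value for $k$. When
$k$ is sold only at its highest value, this slack lets the seller sell her a
lottery for $k$ at a profile where it would go unsold. Otherwise the seller
links the items in both directions and charges her more for the pair.

\paragraph{Related literature.}
The theorem is due to \citet{Mikami2026}, and his is the only earlier proof we
know. We keep several of his ideas: breaking ties for one item by reports on
another, the division into a rent-reduction case and a lottery case, and the
embedding of a one-buyer menu where no rival has a highest value. The passage
from one buyer to BIC, including Lemma~\ref{lem:payment}, is his argument and is
repeated for completeness. Our contribution is the linked auction and the
resulting proof of the central step. We do not revisit his flow
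characterization or his conditions on the distributions.

Rankings that combine reports across items also appear in the optimal DSIC
auctions for two-point values of \citet{Yao2017} and \citet{LiuLiuWang2026}.
For continuous values, \citet{JehielMeyerterVehnMoldovanu2007} improve on
separate auctions by favoring allocations that bundle the items. Our link acts
in a similar direction, but only on ties. For uniform values,
\citet[Section~4.4]{Yin2026} beats separate selling by changing one buyer's
menu at profiles where her rivals are unaffected. Lemma~\ref{lem:replacement}
is the same elementary device.

The only auction theory we need is Myerson's theorem for finite supports; see
\citet{Elkind2007} and \citet[Theorem~3.1]{GiannakopoulosHahn2024}. We include
the standard proof of the version we use.

Section~\ref{sec:model} sets out the model. Section~\ref{sec:reduction} states
the theorem and introduces linked auctions, and Section~\ref{sec:conclusion}
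concludes. Appendix~\ref{app:proofs} recalls the single-item theory and
completes the proof.

\section{Model}
\label{sec:model}

There are $n$ buyers and $m\ge2$ items, indexed by $[n]=\{1,\ldots,n\}$ and
$[m]$. The values $v_{ij}$ are mutually independent, and $v_{ij}$ has
distribution $F_j$ for every buyer $i$. The support $V_j\subset[0,\infty)$ of
$F_j$ is finite and has at least two points. Let $p_j$ be the mass function,
$\bar v_j$ the highest value, and $z_j$ the second-highest value. Put
$\mathbf F=(F_1,\ldots,F_m)$ and $\mathcal V=\prod_jV_j$, and write
$\bar v=(\bar v_j)_{j}$ and $z=(z_j)_{j}$.

A \emph{menu} $(q,\pi)$ assigns to each report $t\in\mathcal V$ a vector of
allocation probabilities $q(t)\in[0,1]^m$ and an expected payment
$\pi(t)\ge0$. It is \emph{incentive compatible} (IC) and \emph{individually
rational} (IR) if, respectively,
\[
t\cdot q(t)-\pi(t)\ge t\cdot q(\hat t)-\pi(\hat t)
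\qquad\text{and}\qquad
t\cdot q(t)-\pi(t)\ge0
\]
for all $t,\hat t\in\mathcal V$.

A \emph{mechanism} $(x,\tau)$ specifies probabilities $x_{ij}(v)\ge0$ and
expected payments $\tau_i(v)\ge0$ at each profile $v\in\mathcal V^n$, subject to
the feasibility constraints $\sum_ix_{ij}(v)\le1$. Against reports $v_{-i}$,
buyer $i$ faces the menu $t\mapsto(x_i(t,v_{-i}),\tau_i(t,v_{-i}))$. The
mechanism is \emph{DSIC and IR} if all these menus are IC and IR. It is
\emph{BIC and interim individually rational} (BIR) if each buyer's interim
menu, obtained by taking expectations over $v_{-i}$, is IC and IR.

Let $\Rev_n(\mathbf F)$ and $\Rev_n^B(\mathbf F)$ be the largest expected
revenues in these two classes. Unless we say otherwise, \emph{optimal} refers
to the first class. With $\Rev_n(F_j)$ denoting the optimal revenue from item
$j$ alone, separate selling earns
\[
\SREV_n(\mathbf F):=\sum_{j\in[m]}\Rev_n(F_j).
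\]

\section{One-buyer reduction and linked auctions}
\label{sec:reduction}

\subsection{The reduction to top selling}

\begin{definition}[Top selling]
\emph{Top selling} gives each item $j$, at price $\bar v_j$, to the
lowest-indexed buyer who reports $\bar v_j$. If there is no such buyer, the
seller keeps the item.
\end{definition}

Top selling is DSIC and IR, and its revenue, which does not depend on the
tie-breaking rule, is
\[
\TOP_n(\mathbf F):=\sum_{j\in[m]}\bar v_j
\Pr(v_{ij}=\bar v_j\text{ for some }i\in[n]).
\]
It sells the items one by one, so
\begin{equation}
\TOP_n(\mathbf F)\le\SREV_n(\mathbf F)\le\Rev_n(\mathbf F)\le\Rev_n^B(\mathbf F).
\label{eq:chain}
\end{equation}

\begin{theorem}[{\citealp[Theorem~3.2]{Mikami2026}}]
\label{thm:main}
Let $n\ge2$, and assume that $z_j>0$ for at least two items $j$. Then these
four conditions are equivalent:
\begin{enumerate}[label=(\roman*)]
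\item $\SREV_n(\mathbf F)=\Rev_n^B(\mathbf F)$;
\item $\SREV_n(\mathbf F)=\Rev_n(\mathbf F)$;
\item $\TOP_n(\mathbf F)=\Rev_n(\mathbf F)$;
\item $\TOP_1(\mathbf F)=\Rev_1(\mathbf F)$.
\end{enumerate}
\end{theorem}

Appendix~\ref{app:main} proves the cycle
(i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(iv)$\Rightarrow$(i). The
first implication is immediate from \eqref{eq:chain}. The next two both modify
a single menu, the one that buyer $n$ faces against the profile
\[
w:=(z,\ldots,z)\in\mathcal V^{n-1}.
\]

\begin{lemma}[Menu replacement]
\label{lem:replacement}
Let $(x,\tau)$ be optimal. If an IC and IR menu $(q,\pi)$ satisfies
$q_h(t)+\sum_{i<n}x_{ih}(w,t)\le1$ for all $t\in\mathcal V$ and $h\in[m]$, then
$\E_t[\pi(t)]\le\E_t[\tau_n(w,t)]$.
\end{lemma}

\begin{proof}
Offer $(q,\pi)$ to buyer $n$ against $w$, and leave all other allocations and
payments as they are. The result is feasible, and every menu in it is IC and
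IR. Revenue changes by $\Pr(w)\,\E_t[\pi(t)-\tau_n(w,t)]$, and $\Pr(w)>0$.
\end{proof}

The last implication uses Mikami's bound on payments.

\begin{lemma}[Payment bound]
\label{lem:payment}
Under (iv), every IC and IR menu $(q,\pi)$ satisfies
\[
\E_t[\pi(t)]\le\E_t\Big[\sum_{j:\,t_j=\bar v_j}\bar v_jq_j(t)\Big].
\]
\end{lemma}

\begin{proof}
Whenever the buyer reports $t_j=\bar v_j$, also sell her the remaining
$1-q_j(t)$ of item $j$ at the unit price $\bar v_j$. This sale is worth zero to
a truthful buyer and at most zero to any other, so the new menu is IC and IR.
By (iv),
\[
\E_t\Big[\pi(t)+\sum_{j:\,t_j=\bar v_j}\bar v_j(1-q_j(t))\Big]
\le\E_t\Big[\sum_{j:\,t_j=\bar v_j}\bar v_j\Big].
\qedhere
\]
\end{proof}

\subsection{Linked auctions}
\label{sec:linked}

We use Myerson's theorem in the following form, proved in
Appendix~\ref{app:single}.

\begin{lemma}[Myerson]
\label{lem:myerson}
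Each item $j$ has a nondecreasing \emph{ironed virtual value}
$\bar\phi_j:V_j\to\mathbb R$, with $\bar\phi_j(\bar v_j)=\bar v_j$ and
$\bar\phi_j(z_j)\le z_j$, such that the following auction is optimal for item
$j$ under every ordering of the buyers. The item goes to the buyer with the
highest strictly positive ironed virtual value, if there is one, and ties go to
the earliest buyer in the order. The winner pays the lowest value in $V_j$ with
which she would have won.
\end{lemma}

Fix the order and the reports of a buyer's rivals. In this \emph{Myerson
auction} she faces a \emph{price} in $V_j\cup\{\infty\}$: she wins and pays that
price exactly when her report is at least as high. Two facts are clear from the
allocation rule. All her losing reports lead to the same winner, or all lead to
no sale. Also, no order gives her a lower price than one in which she is first.

Let $\delta>0$ be the smallest distance between two distinct values of the same
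item, and put
\[
H:=\max_j\bar v_j,\qquad \varepsilon:=\delta/H\in(0,1].
\]

\begin{definition}[Linked auction]
For distinct items $j$ and $k$, the \emph{linked auction} $L^{jk}$ collects all
reports and sells each item by the Myerson auction with the order $1,\ldots,n$,
with one exception. With probability $\varepsilon$, the winner of item $k$, if
there is one, is moved to the front of the order for item $j$.
\end{definition}

\begin{lemma}[Linking is free]
\label{lem:linked}
The mechanism $L^{jk}$ is DSIC and IR, and it earns $\SREV_n(\mathbf F)$.
\end{lemma}

\begin{proof}
The order used for item $j$ is independent of the values for item $j$, and
every order earns $\Rev_n(F_j)$. This gives the revenue. IR holds because a
truthful buyer never pays more for an item than her value.

For DSIC, fix a buyer of type $t$ and her rivals' reports. None of her prices
depends on her reports for items other than $k$, so she may as well report
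those values truthfully. Her report for $k$ matters only through whether she
wins $k$. Let $r$ be her price for $k$; if $r=\infty$, there is nothing to
decide. Otherwise, winning rather than losing changes her utility by
$t_k-r+\beta$, where $\beta$ is the effect on her expected utility from item
$j$. Winning puts her first for $j$ with probability $\varepsilon$, so
$0\le\beta\le\varepsilon H=\delta$. If $t_k\ge r$, the change is nonnegative. If
$t_k<r$, then $t_k-r\le-\delta$ and the change is nonpositive. In both cases
the truthful report makes the right choice.
\end{proof}

Call item $j$ \emph{active} if $\bar\phi_j(z_j)>0$. For an inactive item, only
the highest value can win, so its Myerson auction is top selling.

\begin{lemma}[Linking creates slack]
\label{lem:slack}
Let $j$ be active and $k\ne j$. In $L^{jk}$, the menu of buyer $n$ against $w$
has the following properties.
\begin{enumerate}[label=(\alph*)]
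\item A report $\hat t$ with $\hat t_k<\bar v_k$ obtains exactly the items $h$
with $\hat t_h=\bar v_h$, at price $\bar v_h$ each. It therefore gives every
type utility at most zero.
\item Every type $t$ with $t_j=\bar v_j$ and $t_k=\bar v_k$ has truthful
utility at least $\varepsilon\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
When buyer $n$ is last in the order for an item $h$, she loses ties to her
rivals, who report $z_h$. Since $\bar\phi_h(\bar v_h)>\max\{0,\bar\phi_h(z_h)\}$,
her price is then $\bar v_h$. If $\hat t_k<\bar v_k$, she loses $k$ and stays
last in every order, which proves (a). If she reports $\bar v_k$, she wins $k$
and is first for $j$ with probability $\varepsilon$. Her price for $j$ is then
at most $z_j$, because $j$ is active. Hence the utility in (b) is at least
$\varepsilon(\bar v_j-z_j)\ge\varepsilon\delta$.
\end{proof}

The next example shows how the seller collects this slack.

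\begin{example}[Linking in both directions]
Let $n=m=2$, and let each value be $1$ with probability $2/3$ and $2$ with
probability $1/3$. Then $\bar\phi_j(1)=1/2$, both items are active, and
$\varepsilon=1/2$. Run $L^{12}$ or $L^{21}$ with equal probability. Against
$w=(1,1)$, buyer $2$ faces the menu
\[
\begin{array}{c|cccc}
\text{report}&(1,1)&(2,1)&(1,2)&(2,2)\\ \hline
\text{allocation}&(0,0)&(1,1/4)&(1/4,1)&(1,1)\\
\text{payment}&0&9/4&9/4&7/2
\end{array}
\]
Type $(2,2)$ gets $1/2$ from the truth and at most $1/4$ from any other report.
Raising her payment to $15/4$ preserves incentives and beats separate selling
by $\frac14\cdot\frac49\cdot\frac19=\frac1{81}$.\hfill$\triangle$
\end{example}

\section{Conclusion}
\label{sec:conclusion}

With finite supports, ties occur with positive probability, and priority in a
tie is something buyers value but the seller can assign at no cost. Attaching
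it to the purchase of a second item keeps the revenue of separate selling and
relaxes incentive constraints. Under the support assumption, separate selling
can thus be optimal only if priority is worthless, which happens when every
item is sold only at its highest value. In that situation a buyer whose rivals
have no highest value is effectively alone with the seller, and the question
becomes a one-buyer problem.

\appendix
\section{Benchmark and proofs}
\label{app:proofs}

\subsection{The single-item benchmark}
\label{app:single}

\begin{proof}[Proof of Lemma~\ref{lem:myerson}]
Drop the item index and list the support as $v_1<\cdots<v_K$, so that
$z=v_{K-1}$ and $\bar v=v_K$. Let $T_\ell$ be the probability of a value of at
least $v_\ell$, with $T_{K+1}=0$. Let $\bar R$ be the least concave function on
$[0,1]$ lying weakly above $(0,0)$ and the points $(T_\ell,v_\ell T_\ell)$. It
is piecewise linear, and its endpoints and kinks are among these points. Define
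$\bar\phi(v_\ell)$ as its slope on $[T_{\ell+1},T_\ell]$. By concavity,
$\bar\phi$ is nondecreasing. The concave function
$y\mapsto zy+(\bar v-z)\min\{y,T_K\}$ lies weakly above all the points and
passes through those at $0$ and $T_K$. Hence $\bar\phi(\bar v)=\bar v$ and
$\bar\phi(z)\le z$.

In any DSIC and IR auction, fix a buyer and her rivals' reports. Let $x_\ell$
and $\tau_\ell$ be her allocation and payment at $v_\ell$, with $x_0=\tau_0=0$.
IC and IR give $x_\ell\ge x_{\ell-1}$ and
$\tau_\ell-\tau_{\ell-1}\le v_\ell(x_\ell-x_{\ell-1})$. Therefore
\begin{equation}
\begin{aligned}
\sum_\ell p(v_\ell)\tau_\ell
&\le\sum_\ell(x_\ell-x_{\ell-1})v_\ell T_\ell\\
&\le\sum_\ell(x_\ell-x_{\ell-1})\bar R(T_\ell)
=\sum_\ell p(v_\ell)\bar\phi(v_\ell)x_\ell.
\end{aligned}
\label{eq:myerson}
\end{equation}
Averaging over the rivals and summing over buyers bounds revenue by the
expected ironed virtual value of the winner, counted as zero if there is no
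sale. The Myerson auction maximizes this quantity, and it is DSIC and IR since
each buyer faces a posted price. It also makes \eqref{eq:myerson} an equality.
This is trivial if the price is infinite. If the price is $v_\ell$, then either
$\ell=1$ or $\bar\phi(v_{\ell-1})<\bar\phi(v_\ell)$, so $T_\ell$ is an endpoint
or a kink and $\bar R(T_\ell)=v_\ell T_\ell$.
\end{proof}

\subsection{Proof of the reduction}
\label{app:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{(i)$\Rightarrow$(ii).} This follows from \eqref{eq:chain}.

\medskip\noindent
\emph{(ii)$\Rightarrow$(iii).} If no item is active, then
$\SREV_n(\mathbf F)=\TOP_n(\mathbf F)$ and (iii) follows. So suppose that some
item $j$ is active, and use the support assumption to choose $k\ne j$ with
$z_k>0$. By (ii) and Lemma~\ref{lem:linked}, both $L^{jk}$ and $L^{kj}$ are
optimal. We contradict Lemma~\ref{lem:replacement} by improving the menu of
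buyer $n$ against $w$.

\medskip\noindent
\emph{Case 1: $k$ is active.}
Run $L^{jk}$ or $L^{kj}$ with equal probability; this mixture is also optimal.
Let $S$ be the set of types $t$ with $t_j=\bar v_j$ and $t_k=\bar v_k$. By
Lemma~\ref{lem:slack}(b), a type in $S$ has utility at least
$\varepsilon\delta$ in both auctions. A report outside $S$ gives her at most
zero in one of them, by Lemma~\ref{lem:slack}(a), and no more than the truth in
the other. In the mixture, it therefore costs her at least
$\varepsilon\delta/2$. Add $\varepsilon\delta/2$ to the payment at every report
in $S$. Types in $S$ still participate and still do not gain by leaving $S$.
Comparisons within $S$ are unchanged, and reports in $S$ become less attractive
to all other types. The new menu is IC and IR, has the same allocations, and
earns strictly more.

\medskip\noindent
\emph{Case 2: $k$ is inactive.}
Run $L^{jk}$, and let $s$ be the type with $s_k=z_k$ and $s_h=\bar v_h$ for
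$h\ne k$. At the profile $(w,s)$, item $k$ is unsold. At the report $s$, give
buyer $n$ this item with probability $\varepsilon^2$ and raise her payment by
$\varepsilon^2z_k>0$. This is feasible and changes no truthful utility, so only
deviations to $s$ need checking. By Lemma~\ref{lem:slack}(a), a type $t$ that
reports $s$ now gets
\[
\varepsilon^2(t_k-z_k)-\sum_{h\ne k}(\bar v_h-t_h).
\]
The first term is at most $\varepsilon^2H=\varepsilon\delta$, so $t=\bar v$ does
not gain, by Lemma~\ref{lem:slack}(b). For every other type the expression is at
most zero, because either $t_k\le z_k$ or the sum is at least
$\delta\ge\varepsilon\delta$. The new menu is IC and IR and earns strictly more.

\medskip\noindent
\emph{(iii)$\Rightarrow$(iv).} Under top selling, buyers $1,\ldots,n-1$ receive
nothing when they report $w$, and buyer $n$ then pays $\TOP_1(\mathbf F)$ in
expectation. Lemma~\ref{lem:replacement} therefore applies to every IC and IR
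menu and bounds its revenue by $\TOP_1(\mathbf F)$.

\medskip\noindent
\emph{(iv)$\Rightarrow$(i).} Let $(x,\tau)$ be BIC and BIR. Apply
Lemma~\ref{lem:payment} to each buyer's interim menu and add the results. By
independence across buyers and feasibility,
\[
\E_v\Big[\sum_{i\in[n]}\tau_i(v)\Big]
\le\sum_{j\in[m]}\bar v_j\,
\E_v\Big[\sum_{i\in[n]}\one_{\{v_{ij}=\bar v_j\}}x_{ij}(v)\Big]
\le\TOP_n(\mathbf F).
\]
Thus every inequality in \eqref{eq:chain} is an equality.
\end{proof}

\end{document}
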